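# Framing by Substitution: A Short Soundness Proof for the Frame Rule of Outcome Separation Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Outcome Separation Logic (OSL) offers one frame rule for correctness and incorrectness in deterministic, nondeterministic, and probabilistic programs. But the soundness proof of that rule is long, since it rests on a theory of relations lifted to weighted collections of states. We give a proof with three elementary lemmas and no lifted relations. It shows that the result of a run in a large heap is obtained from the result of a run in a small heap by a substitution, which commutes with every connective of the logic. The proof also settles which algebras of weights validate the rule as originally stated: exactly those without zero divisors. For the others, we prove the rule under a side condition on the postcondition.

## 1 Introduction

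The frame rule lets a specification proved for a small heap be reused in a larger one [O'Hearn et al. 2001]. Zilberstein, Saliling, and Silva [2024], henceforth ZSS, brought this rule to Outcome Logic [Zilberstein et al. 2023], whose assertions describe weighted collections of states. Their main theorem says that a valid triple $\langle\varphi\rangle\,C\,\langle\psi\rangle$ stays valid when a frame $F$ is added on both sides, provided that $C$ modifies no variable of $F$. Any proof must deal with three obstacles.

**Allocation.** An allocator can inspect the frame, and different initial states can carry different frames.

**Unsafe paths.** A path that is undefined in the small heap may continue in the large one, where it can branch, crash, or diverge.

**Abstract weights.** Weights come from a partial semiring, so they cannot be subtracted or divided.

ZSS meet these obstacles by lifting relations on states to relations on collections. Their development contains a row–column property for weights, eight lemmas supporting lifted relations, and ten lemmas about assertions and programs, four of them inductions on assertions. We make two contributions.

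**A short proof.** We keep their idea of recording each frame in a fresh logical variable, and observe that it makes framing a *function*. The unsafe paths then need only one extra object, a *remainder*. One induction on assertions and one on the depth of execution suffice. We use the definitions of ZSS and none of their lemmas.

**The exact scope of the rule.** The theorem as printed needs two qualifications. First, some logical variable must be fresh, which the original proof also assumes. Second, the rule is false whenever two nonzero weights have product zero. We prove the rule in full for every other algebra, including all the instances that ZSS present, and with a side condition for algebras that have zero divisors. Counterexamples show that neither qualification can be dropped.

Section 2 explains the idea. Sections 3 and 4 define the logic and prove the theorem, with the proofs of the three lemmas in Appendix B. Section 5 gives the counterexamples, and Sections 6 and 7 discuss related work and conclude.

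## 2 Local Reasoning by Substitution

Consider a program that tosses a fair coin and then either stops or runs $[x]\leftarrow 1;\,C$. Start it in a state $\sigma$ where $x$ holds an address missing from the heap. Writing $\delta_\sigma$ for the collection concentrated at $\sigma$, the result is

$$\tfrac12\,\delta_\sigma+\tfrac12\,\delta_{\mathsf{undef}}.$$

Now let $G$ add the missing cell to a state. Started in $G\sigma$, the program yields

$$\tfrac12\,\delta_{G\sigma}+r.$$

The remainder $r$ depends on $C$, but its mass is at most $\tfrac12$, so $r=\tfrac12\hat r$ for some collection $\hat r$. The second result therefore comes from the first by substituting $\delta_{G\sigma}$ for $\delta_\sigma$ and $\hat r$ for $\delta_{\mathsf{undef}}$.

Such a substitution commutes with sums and scaling, so only its effect on the leaves of the postcondition matters. A leaf that describes states gains the frame through $G$. A leaf that covers $\mathsf{undef}$ must be $\top$, which accepts $\hat r$ as well. The rest of the paper constructs $G$ and $r$ in general.

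## 3 Program Semantics

### 3.1 Algebraic Preliminaries

**Definition 3.1 (Outcome Algebra).** An *outcome algebra* is a semiring $\langle A,+,\cdot,0,1\rangle$ with partial addition and total, possibly noncommutative, multiplication, subject to the following laws.

1. **Sums.** Addition extends to a partial sum of countable families. Zero terms may be ignored. Terms may be reordered and regrouped, with either side defined when the other is. Multiplication on either side distributes over defined sums.
2. **Order.** Put $a\le b$ if $a+c=b$ for some $c$. This is a directed complete partial order with greatest element $1$. Sums and products commute with suprema of increasing sequences.
3. **Normalization.** If $a=\sum_{i\in I}a_i$ with $I\neq\emptyset$, there are $b_i$ with $\sum_i b_i=1$ and $a_i=a\cdot b_i$ for all $i$.

These are the requirements of ZSS, with completeness and continuity spelled out. Their main instances are $\{0,1\}$ with $1+1$ undefined (determinism), the Booleans (nondeterminism), and $[0,1]$ (probability). We assume $0\ne1$, since otherwise every assertion below is true. *Zero divisors* are nonzero $a,b$ with $ab=0$. The three instances have none.

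A *collection* over a set $Y$ is a function $m:Y\to A$ with countable support whose *mass* $|m|=\sum_y m(y)$ is defined. Collections form a set $\mathcal W(Y)$, with pointwise order, addition, and left scaling. The collection $\delta_y$ has weight $1$ at $y$ and $0$ elsewhere. For $T:Y\to\mathcal W(Z)$, put

$$\mathsf{bind}(m,T)=\sum_y m(y)\cdot T(y).$$

We use the following consequences of the laws without further comment.

- If $\sum b_i$ is defined and $a_i\le b_i$, then $\sum a_i$ is defined and is at most $\sum b_i$. (Write $b_i=a_i+a_i'$ and regroup.)
- By regrouping, $\sum a_i m_i$ is a collection exactly when $\sum a_i|m_i|$ is defined, and this sum is its mass.
- Since $ab\le a$, the collection $\mathsf{bind}(m,T)$ is always defined and has mass at most $|m|$. It is linear in $m$, and monotone and continuous in both arguments.

### 3.2 Denotational Semantics

A *store* $s$ gives values to program variables $x$ and logical variables $X$. A *heap* $h$ is a finite partial map from an infinite set of addresses to $\mathsf{Val}\cup\{\bot\}$, where $\bot$ marks a freed cell. Values include the natural numbers, the weights, the addresses, and the non-address $\mathsf{null}$. The *states* are $\mathsf{ok}(s,h)$, $\mathsf{er}(s,h)$, and $\mathsf{undef}$. Program expressions $e$ have values $e(s)$ that depend only on program variables.

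An *allocator* $\alpha$ maps each $(s,h)$ to a collection of mass $1$ over address–value pairs $(\ell,v)$ with $\ell\notin\mathrm{dom}(h)$. It may depend on logical variables.

The semantics $[\![C]\!]_\alpha$ maps states to collections of states. Every command sends a non-$\mathsf{ok}$ state $\sigma$ to $\delta_\sigma$. At $\sigma=\mathsf{ok}(s,h)$, the *primitive* commands behave as follows.

| Command | Result |
|---|---|
| $\mathsf{skip}$ | $\delta_\sigma$ |
| $\mathsf{assume}\ e$ | $e(s)\cdot\delta_\sigma$ |
| $\mathsf{error}()$ | $\delta_{\mathsf{er}(s,h)}$ |
| $x:=e$ | $\delta_{\mathsf{ok}(s[x\mapsto e(s)],\,h)}$ |
| $x:=\mathsf{alloc}()$ | $\sum_{\ell,v}\alpha(s,h)(\ell,v)\cdot\delta_{\mathsf{ok}(s[x\mapsto\ell],\,h[\ell\mapsto v])}$ |
| $\mathsf{free}(e)$ | $\delta_{\mathsf{ok}(s,\,h[e(s)\mapsto\bot])}$ |
| $[e]\leftarrow e'$ | $\delta_{\mathsf{ok}(s,\,h[e(s)\mapsto e'(s)])}$ |
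| $x\leftarrow[e]$ | $\delta_{\mathsf{ok}(s[x\mapsto h(e(s))],\,h)}$ |

The last three rows apply when $h(e(s))\in\mathsf{Val}$. If $e(s)=\mathsf{null}$ or $h(e(s))=\bot$, these commands return $\delta_{\mathsf{er}(s,h)}$. In the remaining case they return $\delta_{\mathsf{undef}}$.

The other commands obey the equations below, where procedure $f$ has body $C_f$ and parameters $\vec x_f$.

$$
\begin{aligned}
[\![C_1+C_2]\!]_\alpha\sigma&=[\![C_1]\!]_\alpha\sigma+[\![C_2]\!]_\alpha\sigma\\
[\![C_1;C_2]\!]_\alpha\sigma&=\mathsf{bind}([\![C_1]\!]_\alpha\sigma,\ [\![C_2]\!]_\alpha)\\
[\![\mathsf{while}\ e\ \mathsf{do}\ C]\!]_\alpha\sigma&=\begin{cases}\mathsf{bind}([\![C]\!]_\alpha\sigma,\ [\![\mathsf{while}\ e\ \mathsf{do}\ C]\!]_\alpha)&\text{if }e(s)=1\\ \delta_\sigma&\text{if }e(s)=0\end{cases}\\
[\![f(\vec e)]\!]_\alpha\sigma&=[\![C_f]\!]_\alpha\,\mathsf{ok}(s[\vec x_f\mapsto\vec e(s)],h)
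\end{aligned}
$$

We take the least solution, $[\![C]\!]_\alpha=\sup_k[\![C]\!]^k_\alpha$. The approximant $[\![C]\!]^0_\alpha$ sends $\mathsf{ok}$ states to $0$, and level $k+1$ is given by the table and equations with level $k$ on the right. Every level sends a non-$\mathsf{ok}$ state $\sigma$ to $\delta_\sigma$. The levels increase because the right-hand sides are monotone. This is the semantics of ZSS (Appendix A), and it also covers recursive procedures.

Like ZSS, we consider only well-formed programs: for every allocator, guards and weights have values of the right kind and the sums above are defined. The set $\mathsf{mod}(C)$ contains the variables assigned in $C$ or in procedures it can call, including their parameters.

## 4 Outcome Separation Logic

**Assertions.** A *heap assertion* $P$ is a set of pairs $(s,h)$. A variable lies outside $\mathsf{fv}(P)$ if changing its value never affects membership in $P$. As usual,

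$$P*F=\{(s,h\uplus g)\mid (s,h)\in P,\ (s,g)\in F\}.$$

*Outcome assertions* have the following forms and meanings, where $\epsilon\in\{\mathsf{ok},\mathsf{er}\}$ and $a\in A$.

$$
\begin{array}{lcl}
m\vDash\top&&\text{always}\\
m\vDash\varphi\vee\psi&\text{iff}&m\vDash\varphi\text{ or }m\vDash\psi\\
m\vDash\varphi\oplus\psi&\text{iff}&m=m_1+m_2\text{ for some }m_1\vDash\varphi,\ m_2\vDash\psi\\
m\vDash\varphi^{(a)}&\text{iff}&(a=0\text{ and }m=0),\text{ or }m=a\cdot m_0\text{ for some }m_0\vDash\varphi\\
m\vDash\epsilon:P&\text{iff}&|m|=1\text{ and every state in }\mathrm{supp}(m)\text{ fits }\epsilon:P
\end{array}
$$

Here a state *fits* $\epsilon:P$ if it is $\epsilon(s,h)$ with $(s,h)\in P$. The free variables of $\varphi$ are those of its heap assertions. The assertion $\varphi\circledast F$ is obtained by replacing every $\epsilon:P$ in $\varphi$ by $\epsilon:P*F$.

**Triples.** We write $\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle$ if $\mathsf{bind}(m,[\![C]\!]_\alpha)\vDash\psi$ for every $m\vDash\varphi$ and every allocator $\alpha$.

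### 4.1 The Frame Rule

**Leaves.** A *leaf* $\lambda$ of an assertion is an occurrence of $\top$ or of some $\epsilon:P$. Let $a_1,\dots,a_k$ be the weights enclosing it, outermost first. Its *coefficient* is $c_\lambda=a_1\cdots a_k$, which is $1$ if $k=0$. The leaf is *live* if no $a_i$ is $0$.

The assertions $\varphi$ and $\varphi\circledast F$ differ only at their leaves, so one lemma serves both to remove a frame and to add one.

**Lemma 4.1 (Leaves).** *Let $\varphi'$ arise from $\varphi$ by replacing each leaf $\lambda$ with a leaf $\lambda'$. If $m\vDash\varphi$, there are a set $J$ of live leaves and collections $m_\lambda\vDash\lambda$, for $\lambda\in J$, such that:*

1. *$m=\sum_{\lambda\in J}c_\lambda m_\lambda$;*
2. *whenever $m'_\lambda\vDash\lambda'$ and $|m'_\lambda|\le|m_\lambda|$ for all $\lambda\in J$, the sum $\sum_{\lambda\in J}c_\lambda m'_\lambda$ is defined and satisfies $\varphi'$.*

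**Framing as a function.** Fix a heap assertion $F$, a logical variable $X$, and a *table* $(v_i,g_i)_{i\in I}$ of values and heaps, with $I\subseteq\mathbb N$. Let $D$ consist of the states $\epsilon(s,h)$ such that

$$i=s(X)\in I,\qquad h\text{ and }g_i\text{ are disjoint},\qquad (s[X\mapsto v_i],g_i)\in F.$$

On $D$, define

$$G\,\epsilon(s,h)=\epsilon(s[X\mapsto v_i],\ h\uplus g_i).$$

Thus $G$ looks up the frame named by $X$, attaches it, and gives $X$ the value saved in the table. Directly from the definitions:

$$\text{if }X\notin\mathsf{fv}(Q)\text{ and }\sigma\in D\text{ fits }\epsilon:Q,\text{ then }G\sigma\text{ fits }\epsilon:Q*F.\tag{1}$$

Given an allocator $\alpha$, define

$$\beta(s,h)=\begin{cases}\alpha(s[X\mapsto v_i],\,h\uplus g_i)&\text{if }\mathsf{ok}(s,h)\in D,\text{ where }i=s(X),\\ \alpha(s,h)&\text{otherwise.}\end{cases}$$

This is an allocator, since an address outside $\mathrm{dom}(h\uplus g_i)$ is outside $\mathrm{dom}(h)$.

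**Remainders.** For a collection $n$, put $G_*n=\sum_{\sigma\in D}n(\sigma)\,\delta_{G\sigma}$.

**Definition 4.2 (Extension).** We say that $m$ *extends* $n$ with *remainder* $r$, written $n\lhd_r m$, if

$$\mathrm{supp}(n)\subseteq D\cup\{\mathsf{undef}\},\qquad m=G_*n+r,\qquad |r|\le n(\mathsf{undef}).$$

We write $n\lhd m$ if this holds for some $r$.

There are two basic examples:

$$\delta_\sigma\lhd_0\delta_{G\sigma}\ \text{ for }\sigma\in D,\qquad\quad a\cdot\delta_{\mathsf{undef}}\lhd_m m\ \text{ for }|m|\le a.\tag{2}$$

Extension is preserved by the operations used in the semantics, with an explicit remainder each time.

**Lemma 4.3 (Closure).**

(a) *If $n_j\lhd_{r_j}m_j$ for countably many $j$, and $n=\sum a_jn_j$ and $m=\sum a_jm_j$ are defined, then $n\lhd_r m$ with $r=\sum a_jr_j$.*

(b) *If $n_k\lhd_{r_k}m_k$ and all three sequences increase, then $\sup n_k\lhd_{\sup r_k}\sup m_k$.*

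(c) *Suppose $n\lhd_r m$, $T(\mathsf{undef})=\delta_{\mathsf{undef}}$, and $T(\sigma)\lhd_{R(\sigma)}T'(G\sigma)$ for all $\sigma\in D$. Then $\mathsf{bind}(n,T)\lhd_{r'}\mathsf{bind}(m,T')$ with*

$$r'=\sum_{\sigma\in D}n(\sigma)R(\sigma)+\mathsf{bind}(r,T').$$

These formulas are monotone in their ingredients. The remainders of successive approximants therefore increase, which lets us pass to the limit without subtracting weights.

**Lemma 4.4 (Frame Property).** *If $\mathsf{mod}(C)\cap\mathsf{fv}(F)=\emptyset$ and $n\lhd m$, then $\mathsf{bind}(n,[\![C]\!]_\beta)\lhd\mathsf{bind}(m,[\![C]\!]_\alpha)$.*

**Soundness.** We can now prove the theorem.

**Theorem 4.5 (The Frame Rule).** *Suppose that $\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle$, that $\mathsf{mod}(C)\cap\mathsf{fv}(F)=\emptyset$, and that some logical variable $X$ is free in neither $\varphi$ nor $\psi$. If $A$ has no zero divisors, then*

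$$\vDash\langle\varphi\circledast F\rangle\,C\,\langle\psi\circledast F\rangle.$$

*The same conclusion holds over any outcome algebra, provided that*

$$Q*F\ne\emptyset\ \text{ for every live leaf }\epsilon:Q\text{ of }\psi\text{ with coefficient }0.\tag{Z}$$

*Proof.* Without zero divisors, no live leaf has coefficient $0$, so we may assume (Z). Take $m\vDash\varphi\circledast F$ and an allocator $\alpha$.

*Step 1: remove the frame.* Apply Lemma 4.1 to $\varphi\circledast F$, with $\varphi$ as the second assertion. Naming leaves as in $\varphi$, we get $m=\sum_{\lambda\in J}c_\lambda m_\lambda$ with $m_\lambda\vDash\lambda\circledast F$.

There are countably many pairs $(\lambda,\tau)$ with $\lambda=(\epsilon:P)\in J$ and $\tau\in\mathrm{supp}(m_\lambda)$. Number them. For the $i$th pair, write $\tau=\epsilon(s,h\uplus g)$ with $(s,h)\in P$ and $(s,g)\in F$, and set

$$(v_i,g_i)=(s(X),g),\qquad \tau_\lambda=\epsilon(s[X\mapsto i],h).$$

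This table determines $D$, $G$, and $\beta$. We have $\tau_\lambda\in D$ and $G\tau_\lambda=\tau$. Since $X\notin\mathsf{fv}(P)$, the state $\tau_\lambda$ fits $\lambda$. Put

$$n_\lambda=\sum_\tau m_\lambda(\tau)\,\delta_{\tau_\lambda}\ \text{ if }\lambda\neq\top,\qquad\quad n_\lambda=|m_\lambda|\,\delta_{\mathsf{undef}}\ \text{ if }\lambda=\top.$$

In both cases $n_\lambda\vDash\lambda$, $|n_\lambda|=|m_\lambda|$, and $n_\lambda\lhd m_\lambda$. By Lemmas 4.1 and 4.3(a), the collection $n=\sum c_\lambda n_\lambda$ satisfies $n\vDash\varphi$ and $n\lhd m$.

*Step 2: run the program.* Let $n'=\mathsf{bind}(n,[\![C]\!]_\beta)$ and $m'=\mathsf{bind}(m,[\![C]\!]_\alpha)$. The premise gives $n'\vDash\psi$, and Lemma 4.4 gives $n'\lhd_r m'$ for some $r$.

Let $u=n'(\mathsf{undef})$ and choose $w$ with $|r|+w=u$. Normalizing the family formed by $w$ and the weights of $r$ gives a collection $\hat r$ with $r=u\cdot\hat r$. Set $K(\sigma)=\delta_{G\sigma}$ for $\sigma\in D$ and $K(\mathsf{undef})=\hat r$. Then

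$$m'=\sum_{\sigma\in D\cup\{\mathsf{undef}\}}n'(\sigma)\,K(\sigma).\tag{3}$$

*Step 3: restore the frame.* Apply Lemma 4.1 to $\psi$, with $\psi\circledast F$ as the second assertion. We get $n'=\sum_{\mu\in J'}c_\mu n'_\mu$ with $n'_\mu\vDash\mu$.

Call a state *stray* if it lies outside $D\cup\{\mathsf{undef}\}$. For stray $\sigma$ we have $c_\mu n'_\mu(\sigma)\le n'(\sigma)=0$. So however we extend $K$ to a map $K_\mu$ on all states, the collections $m'_\mu=\mathsf{bind}(n'_\mu,K_\mu)$ satisfy

$$\sum_\mu c_\mu m'_\mu=m'\qquad\text{and}\qquad|m'_\mu|\le|n'_\mu|,$$

the equality by (3). By Lemma 4.1, it remains to choose each $K_\mu$ so that $m'_\mu\vDash\mu\circledast F$. For $\mu=\top$, any choice works.

Let $\mu=\epsilon:Q$. We first show that some state $\rho$ fits $\epsilon:Q*F$. If $c_\mu=0$, this is (Z). Otherwise $c_\mu n'_\mu$ has mass $c_\mu\neq0$, so its support contains a state $\sigma$. This state fits $\mu$ and is not stray, so it lies in $D$, and $\rho=G\sigma$ works by (1).

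Let $K_\mu$ send stray states to $\delta_\rho$. By (1), $K_\mu$ then sends every state in $\mathrm{supp}(n'_\mu)$ to some $\delta_\tau$ with $\tau$ fitting $\epsilon:Q*F$. Hence $|m'_\mu|=|n'_\mu|=1$ and $m'_\mu\vDash\epsilon:Q*F$. ∎

## 5 Counterexamples

### 5.1 Zero Divisors

Outcome algebras can have zero divisors. Take the subsets of $\{1,2\}$ under union and intersection. They satisfy Definition 3.1, with normalization witnessed by $b_i=a_i\cup(\{1,2\}\setminus a)$, and $\{1\}\cap\{2\}=\emptyset$.

**Proposition 5.1.** *In every outcome algebra with zero divisors, Theorem 4.5 fails if (Z) is omitted.*

*Proof.* Let $ab=0$ with $a,b\neq0$. Let $\mathsf{emp}$ say that the heap is empty, and let $F$ say that the heap is $\{\ell\mapsto0\}$ for a fixed address $\ell$. The triple

$$\big\langle\mathsf{ok}:\mathsf{emp}\big\rangle\ \mathsf{skip}\ \big\langle(\mathsf{ok}:\mathsf{emp})\oplus\big((\mathsf{ok}:F)^{(b)}\big)^{(a)}\big\rangle$$

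is valid, because the collection $0$ satisfies the second conjunct. No variables are free or modified. After framing by $F$, the precondition is still satisfiable. The postcondition is not, since $F*F=\emptyset$ and both weights are nonzero. ∎

So the rule without (Z) is sound exactly for the algebras without zero divisors. The restriction enters the original proof in the lemma on scaling lifted relations, which uses $\mathrm{supp}(a\cdot m)=\mathrm{supp}(m)$.

### 5.2 Fresh Variables

A fresh $X$ always exists when assertions have finitely many free variables and there are infinitely many logical variables. For arbitrary sets of states, the assumption is needed.

**Proposition 5.2.** *Over the Booleans, Theorem 4.5 fails if the fresh variable is omitted.*

*Proof.* Fix an address $\ell$ and a store $s_0$ with $s_0(y)=0$, and let $s_1=s_0[y\mapsto1]$. Take

$$
\begin{aligned}
C&=(\mathsf{assume}\ y=0;\ x:=\mathsf{alloc}())+(\mathsf{assume}\ y=1;\ y:=0;\ x:=\mathsf{alloc}();\ y:=1),\\
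\varphi&=(\mathsf{ok}:\{(s_0,\emptyset)\})\oplus(\mathsf{ok}:\{(s_1,\emptyset)\}),\\
\psi&=(\mathsf{ok}:x\ne\ell)\vee\big((\mathsf{ok}:x=\ell\wedge y=0)\oplus(\mathsf{ok}:x=\ell\wedge y=1)\oplus\top\big),
\end{aligned}
$$

where the formulas in $\psi$ do not constrain the heap. Both initial states call the allocator at $(s_0,\emptyset)$, so $\ell$ is a possible result in both branches or in neither. Thus $\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle$.

Let $F$ be the set of all pairs $(s,h)$, so that $\mathsf{fv}(F)=\emptyset$ and $\psi\circledast F=\psi$. The set $\{\mathsf{ok}(s_0,\emptyset),\ \mathsf{ok}(s_1,\{\ell\mapsto0\})\}$ satisfies $\varphi\circledast F$. Under an allocator that returns $\ell$ at $(s_0,\emptyset)$, the first branch obtains $\ell$ and the second cannot. So $\psi$ fails. ∎

## 6 Related Work

**The original proof.** The only earlier proof of this theorem that we know is that of ZSS. We take from them the plan of removing the frame, running the program, and restoring the frame. We also take two devices: indexing frames by a fresh variable that a new allocator consults, and replacing the part of the input covered by $\top$ with $\mathsf{undef}$.

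The difference lies in how the two runs are compared. ZSS use a joint weighting on pairs of states, with an extra symbol for divergence. Such weightings must be split along sums, rescaled, factored through a composite relation, and passed to limits. Definition 4.2 replaces them with one equation and one inequality. Lemma 4.1 and substitution replace the four inductions on assertions. Normalization is used once, to obtain $\hat r$, and the row–column property is not used.

**Local actions.** Yang and O'Hearn [2002] derive the classical frame rule from safety monotonicity and a frame property. Calcagno et al. [2007] combine these into one inequality, in which a fault permits any behavior in the larger heap. Lemma 4.4 is a weighted version of that idea: undefined weight permits any behavior of no greater mass.

**Frames built into validity.** Another approach quantifies over frames in the definition of a triple [Birkedal and Yang 2007]. Hyper Separation Logic does this for hyperproperties [Gospodinov et al. 2026], and Li et al. [2026] give the construction a universal property. It changes the premise of the rule, so it does not yield Theorem 4.5.

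**Probabilistic frame rules.** Batz et al. [2019] prove a frame inequality for expected values, with nondeterministic allocation. Jereb and Simpson [2025] derive a frame rule from safety and relative tightness in a logic where separation means independence. Both concern different specifications from those of OSL.

## 7 Conclusion

Once each state names its frame, a run in the large heap is a substitution instance of a run in the small heap. The frame rule of OSL follows because substitution respects the sums and scalings from which outcome assertions are built. The argument is the same for every effect, and it identifies the absence of zero divisors as the exact algebraic condition for the unrestricted rule.

## References

- K. Batz, B. L. Kaminski, J.-P. Katoen, C. Matheja, and T. Noll. 2019. Quantitative Separation Logic. *Proc. ACM Program. Lang.* 3, POPL.
- H. Bekić. 1984. Definable Operations in General Algebras, and the Theory of Automata and Flowcharts. In *Programming Languages and Their Definition*, LNCS 177.
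- L. Birkedal and H. Yang. 2007. Relational Parametricity and Separation Logic. In *FoSSaCS*.
- C. Calcagno, P. W. O'Hearn, and H. Yang. 2007. Local Action and Abstract Separation Logic. In *LICS*.
- T. Gospodinov, P. Müller, and T. Dardinier. 2026. Hyper Separation Logic (extended version). arXiv:2604.12870.
- J. I. Jereb and A. Simpson. 2025. Safety, Relative Tightness and the Probabilistic Frame Rule. In *MFPS*. arXiv:2506.01626.
- J. M. Li, R. Doenges, and P. H. Azevedo de Amorim. 2026. Fibered Separation Logic: Weakest Preconditions, Universal Constructions, and Local Independence. arXiv:2611.08685.
- P. W. O'Hearn, J. C. Reynolds, and H. Yang. 2001. Local Reasoning about Programs that Alter Data Structures. In *CSL*.
- H. Yang and P. W. O'Hearn. 2002. A Semantic Basis for Local Reasoning. In *FoSSaCS*, LNCS 2303, 402–416.
- N. Zilberstein, D. Dreyer, and A. Silva. 2023. Outcome Logic: A Unifying Foundation for Correctness and Incorrectness Reasoning. *Proc. ACM Program. Lang.* 7, OOPSLA1.
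- N. Zilberstein, A. Saliling, and A. Silva. 2024. Outcome Separation Logic: Local Reasoning for Correctness and Incorrectness with Computational Effects. *Proc. ACM Program. Lang.* 8, OOPSLA1, Article 104. arXiv:2305.04842.

# Appendix

## A Program Semantics

ZSS define the semantics by recursion on commands and procedure bodies, taking a least fixed point at each loop. It agrees with ours by the usual comparison of nested and simultaneous fixed points [Bekić 1984], which we recall.

Their semantics solves the equations of Section 3.2. By induction on $k$, every approximant is therefore defined and lies below it. Conversely, the supremum of the approximants solves the equations by continuity. Induction on commands then shows that their semantics lies below ours. In the loop case, the induction hypothesis makes our denotation a prefixed point of their loop functional, so it bounds the least fixed point. The other cases follow from monotonicity.

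## B The Frame Rule

**Proof of Lemma 4.1.** Given (1), the sum in (2) is defined because $c_\lambda|m'_\lambda|\le c_\lambda|m_\lambda|$. We prove the rest by induction on $\varphi$.

- $\varphi$ is a leaf. Take $J=\{\varphi\}$ and $m_\varphi=m$.
- $\varphi=\varphi_1\vee\varphi_2$. Use the data for a disjunct that $m$ satisfies.
- $\varphi=\varphi_1\oplus\varphi_2$. Write $m=m_1+m_2$ with $m_i\vDash\varphi_i$, and take the union of the data for $m_1$ and $m_2$. The new sum splits into two parts, satisfying $\varphi_1'$ and $\varphi_2'$.
- $\varphi=\varphi_0^{(0)}$. Then $m=0$. Take $J=\emptyset$, and note that $0\vDash\varphi'$.
- $\varphi=\varphi_0^{(a)}$ with $a\ne0$. Write $m=a\cdot m_0$ with $m_0\vDash\varphi_0$, and use the data for $m_0$. Its leaves stay live, and their coefficients are multiplied on the left by $a$. So the new sum is $a$ times a collection satisfying $\varphi_0'$. ∎

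**Proof of Lemma 4.3.** The support condition is clear in (a) and (b).

(a) Regrouping gives $m=\sum a_jG_*n_j+\sum a_jr_j=G_*n+r$, which also shows that $r$ is defined. Moreover, $|r|=\sum a_j|r_j|\le\sum a_jn_j(\mathsf{undef})=n(\mathsf{undef})$.

(b) Take suprema in $m_k=G_*n_k+r_k$ and $|r_k|\le n_k(\mathsf{undef})$, using continuity of sums.

(c) By the support condition on $n$ and the equation $m=G_*n+r$,

$$
\begin{aligned}
\mathsf{bind}(n,T)&=\sum_{\sigma\in D}n(\sigma)\,T(\sigma)+n(\mathsf{undef})\,\delta_{\mathsf{undef}},\\
\mathsf{bind}(m,T')&=\sum_{\sigma\in D}n(\sigma)\,T'(G\sigma)+\mathsf{bind}(r,T').
\end{aligned}
$$

Since $|\mathsf{bind}(r,T')|\le|r|\le n(\mathsf{undef})$, the two final terms are related by (2), with remainder $\mathsf{bind}(r,T')$. Now apply (a). ∎

**Proof of Lemma 4.4.** By Lemma 4.3(c), it suffices to prove $[\![C]\!]_\beta\sigma\lhd[\![C]\!]_\alpha(G\sigma)$ for $\sigma\in D$. Let $B$ range over $C$, the bodies of the procedures it can call, and all their subcommands. By recursion on $k$, we construct collections $R^k_B(\sigma)$ with

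$$[\![B]\!]^k_\beta\,\sigma\ \lhd_{R^k_B(\sigma)}\ [\![B]\!]^k_\alpha(G\sigma)\qquad\text{for all }\sigma\in D.$$

If $k=0$ or $\sigma$ is an $\mathsf{er}$ state, the remainder $0$ works. For level $k+1$, let $\sigma=\mathsf{ok}(s,h)$ and $G\sigma=\mathsf{ok}(\hat s,h\uplus g)$. The stores $s$ and $\hat s$ agree on all program expressions. We also have the following observation.

> (∗) Let $s'$ and $\hat s'$ arise from $s$ and $\hat s$ by the same assignments to variables in $\mathsf{mod}(C)$, and let $h'$ be disjoint from $g$. Then $\epsilon(s',h')\in D$, and $G$ maps it to $\epsilon(\hat s',h'\uplus g)$.

Indeed, the assignments change neither $X$ nor a free variable of $F$. We now choose $R^{k+1}_B(\sigma)$ by cases.

- *$\mathsf{skip}$, $\mathsf{assume}$, $\mathsf{error}$, or assignment.* Both runs perform the same step with the same weight. By (∗), the remainder $0$ works.
- *Allocation.* Since $\beta(s,h)=\alpha(\hat s,h\uplus g)$, both runs choose the same pairs $(\ell,v)$ with the same weights. Each such $\ell$ lies outside $\mathrm{dom}(h\uplus g)$, so (∗) applies and the remainder $0$ works.
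- *A free, write, or read at $\ell$.* If $\ell=\mathsf{null}$ or $\ell\in\mathrm{dom}(h)$, both runs perform the same step and leave $\mathrm{dom}(h)$ unchanged. By (∗), the remainder $0$ works. Otherwise the small run returns $\delta_{\mathsf{undef}}$, and by (2) we may take the whole result of the large run as remainder.
- *$B=B_1+B_2$.* By Lemma 4.3(a), take $R^k_{B_1}(\sigma)+R^k_{B_2}(\sigma)$.
- *$B=B_1;B_2$.* By Lemma 4.3(c), take
$$\sum_{\tau\in D}\big([\![B_1]\!]^k_\beta\sigma\big)(\tau)\cdot R^k_{B_2}(\tau)\ +\ \mathsf{bind}\big(R^k_{B_1}(\sigma),\,[\![B_2]\!]^k_\alpha\big).$$
- *$B=\mathsf{while}\ e\ \mathsf{do}\ B_1$.* The guard has the same value in both runs. If it is $0$, take $0$. If it is $1$, use the preceding formula with $B_2=B$.
- *$B=f(\vec e)$.* Let $\sigma'$ be $\sigma$ with the parameters bound. By (∗), $\sigma'\in D$ and the large run enters the body at $G\sigma'$. Take $R^k_{C_f}(\sigma')$.

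The choice of case does not depend on $k$, and every formula is monotone in the remainders and approximants of level $k$. Since $R^0=0$ and the approximants increase, induction gives $R^k_B(\sigma)\le R^{k+1}_B(\sigma)$ for all $k$, $B$, and $\sigma$. Lemma 4.3(b) completes the proof. ∎
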